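\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\game}{{\Game}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\bD}[1]{\boldsymbol{\Delta}^1_{#1}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\hy}{\textnormal{-}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}

\title{The game quantifier and differences of projective sets: exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
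For $2\le\alpha<\omega^2$ we find the exact position of $\game^2(\alpha\hy\bP1)$ in the difference hierarchy over $\bP3$ and, under AD, that of $\game^4(\alpha\hy\bP1)$ over $\bP5$. This confirms, under AD, the value conjectured by Zhu for the supremum of the lengths of $\bG_{3,n}$ prewellorderings.
\end{abstract}

\section{Introduction}

Under determinacy, the game quantifier carries the structure theory of $\Pi^1_1$ up the projective hierarchy. When it is applied to differences of $\Pi^1_1$ sets, it produces the pointclasses associated with the mice $M_k^{\#}$. Let $\bG_{k+1,n}$ consist of the sets of the form
\[
\{p\in\R : M_k(p,x)\models\psi(p,x,u_1,\dots,u_n)\},
\]
where $x$ is a real, $M_0=L$, and $u_i$ is the $i$-th uniform indiscernible. By Martin \cite{martin} and Neeman \cite{neeman1,neeman2}, the union of these classes over $n$ is $\game^{k+1}({<}\omega^2\hy\bP1)$.

Zhu \cite{zhu1} found that two game quantifiers can be traded for a long difference. Assuming $\bD2$-determinacy, he proved
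\[
\game^2({<}\omega^2\hy\Pi^1_1)={<}u_\omega\hy\Pi^1_3,
\]
and derived from this a descriptive set theoretic presentation of $M_1^{\#}$. The sequels, ending with \cite{zhu4}, treat the higher levels, and \cite{zhu5} allows ordinal parameters. The equality concerns the unions of two hierarchies. For the individual levels, \cite[Lemmas 3.2 and 3.3]{zhu1} give
\[
(u_n)^k\hy\Pi^1_3\subseteq\game^2(\omega n\hy\Pi^1_1)\subseteq u_{n+2}\hy\Pi^1_3\qquad(1\le n,k<\omega).
\]
Our first theorem closes the gap between these bounds. It compares every level of one hierarchy, from the second on, with every level of the other.

\begin{theorem}\label{thm:three}
Assume $\bD2$-determinacy. Suppose $n<\omega$, $\alpha\geq 2$ and $\omega n\le\alpha<\omega(n+1)$. Then for $\beta\le u_\omega$,
\begin{align*}
\beta\hy\bP3&\subsetneq\game^2(\alpha\hy\bP1)&&\text{if }\beta<u_{n+2},\\
\beta\hy\bP3&\supsetneq\game^2(\alpha\hy\bP1)&&\text{if }\beta\ge u_{n+2}.
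\end{align*}
Moreover, if $\beta$ is definable in $L[x]$ from $x,u_1,\dots,u_{n+1}$, then
\[
\beta\hy\Pi^1_3(x)\subseteq\game^2(\alpha\hy\Pi^1_1(x))\subseteq u_{n+2}\hy\Pi^1_3(x).
\]
\end{theorem}

Zhu's equality follows by taking unions. His upper bound turns out to be optimal, while the lower bound rises by two uniform indiscernibles. The method also gives the exact answer two projective levels higher. Put
\[
\theta_n=\aleph_{\omega^{\omega^{n+1}}+1}.
\]

\begin{theorem}\label{thm:five}
Assume AD. Suppose $n<\omega$, $\alpha\geq 2$ and $\omega n\le\alpha<\omega(n+1)$. Then
\begin{align*}
\beta\hy\bP5&\subsetneq\game^4(\alpha\hy\bP1)&&\text{if }\beta<\theta_n,\\
\beta\hy\bP5&\supsetneq\game^4(\alpha\hy\bP1)&&\text{if }\beta\ge\theta_n.
\end{align*}
\end{theorem}

We turn to an application. Write $\delta(\Gamma)$ for the supremum of the lengths of prewellorderings of $\R$ in $\Gamma$. Hjorth \cite{hjorth} showed that $\delta(\bG_{1,n})=u_{n+2}$. Sargsyan \cite{sargsyan} showed under AD that $\sup_n\delta(\bG_{2k+1,n})$ is the cardinal predecessor of $\bd^1_{2k+3}$. Levinson \cite{levinson} bounded $\delta(\bG_{2k+1,n})$ by an ordinal $b_{2k+1,n}$ arising from direct limits of mice, and lists the computation of that ordinal as open for $k\ge1$. In the introduction of \cite{zhu1}, Zhu announced estimates for $\bG_{3,n}$ and conjectured that $\delta(\bG_{3,n})$ is his level-3 uniform indiscernible of index $\omega^{\omega^{n+1}}+1$. Under AD that ordinal is $\theta_n$.

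\begin{theorem}\label{thm:pwo}
Assume AD, and let $n,\alpha$ be as above. Then
\[
\delta(\game^3(\alpha\hy\bP1))=\delta(\bG_{3,n})=\theta_n.
\]
\end{theorem}

In particular, with the definitions of \cite{levinson}, we have $b_{3,0}\ge\aleph_{\omega^\omega+1}>\bd^1_4$. So the conjecture $b_{2k+1,0}=\bd^1_{2k+2}$, attributed there to Sargsyan, fails for $k=1$.

The proofs have three main ingredients.
\begin{enumerate}
\item A game which can compare ordinals below $\lambda$ can handle differences of every length below $\lambda^+$ (Lemma~\ref{lem:lower}). We add a Kleene--Brouwer ordering to the game of \cite[Lemma 3.2]{zhu1}.
\item A winning strategy for a difference of $\Pi^1_m$ sets has $\Delta^1_m$ certificates at club many ordinals, and the two players cannot have too many certificates in common (Lemma~\ref{lem:cert}).
\item Such certificates suffice for the argument of Kechris and Woodin \cite{KW}, at any odd level (Lemma~\ref{lem:KW}). The idea of ranking their stable reals and taking one of least rank is from \cite[Lemma 3.3]{zhu1}.
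\end{enumerate}
We also use the boundedness games of Solovay and Martin. The values $\theta_n$ come from a computation of ultrapowers by Jackson and Khafizov, quoted as Theorem~\ref{thm:JK}. We do not use the Kechris--Martin theorem or higher level indiscernibles. Inner model theory enters only in Lemma~\ref{lem:mice}, where $\bG_{3,n}$ is placed among the game classes.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:general} proves the three lemmas just described. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and Theorems~\ref{thm:five} and~\ref{thm:pwo} in Section~\ref{sec:five}.

\section{Background and preliminaries}\label{sec:prelim}

Our base theory is ZF+DC, and $\R=\omega^\omega$. For unexplained notions see \cite{mos}.

\subsection{Sharps and projective ordinals}

Assume that every real has a sharp. Let $\WO_1=\WO$ be the set of codes of countable ordinals. For $n\ge1$, let $\WO_{n+1}$ be the $\Pi^1_2$ set of sharp codes $w=\langle\tau,z^{\#}\rangle$, where $\tau$ is a Skolem term for an ordinal and
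\[
|w|=\tau^{L[z]}(z,u_1,\dots,u_n).
\]
The map $w\mapsto|w|$ sends $\WO_{n+1}$ onto $u_{n+1}$. A relation involving ordinals below $u_\omega$ belongs to a pointclass \emph{in the codes} if the corresponding relation on $\bigcup_n\WO_n$ does. The map $z\mapsto z^{\#}$ is $\Delta^1_3$. Hence any relation $L[z]\models\varphi(z,\vec\xi,u_1,\dots,u_j)$ between $z$ and $\vec\xi\in(u_\omega)^k$ is $\Delta^1_3$ in the codes.

An ordinal definable in $L[x]$ from $x,u_1,\dots,u_{n+1}$ lies below the first $x$-indiscernible above $u_{n+1}$. It therefore has cardinality at most $u_{n+1}$ in $L[x^{\#}]$.

Under AD we have $u_n=\aleph_n$ for $1\le n\le\omega$, and the following hold for odd $k\ge3$; see \cite{kechris,mos,handbook}.
\begin{enumerate}
\item[(A1)] $\bd^1_k$ is a regular successor cardinal, and $\bd^1_k<\bd^1_{k+2}$. Every smaller ordinal is the length of a $\bD k$ prewellordering. Every $\bS k$ wellfounded relation has rank less than $\bd^1_k$.
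\item[(A2)] The classes $\bD k$ and $\bS j$, for $j\ge k$, are closed under unions of length less than $\bd^1_k$.
\end{enumerate}

\subsection{Differences and games}

For $A\subseteq\mathcal X\times\R$, let $G(A_y)$ be the game on $\omega$ in which I wins a run $r$ iff $(y,r)\in A$. Then $\game A$ is the set of $y$ for which I has a winning strategy in $G(A_y)$.

Given $(B_\xi)_{\xi<\beta}$, put $B_\beta=\emptyset$. The \emph{difference} of the sequence is the set of $y$ such that the least $\xi\le\beta$ with $y\notin B_\xi$ is odd. For even $\beta$ this is the operation used in \cite{zhu1}. The sequence is \emph{total} if $\bigcap_{\xi<\beta}B_\xi=\emptyset$. A set is (\emph{total}) $\beta\hy\Pi^1_k$ if it is the difference of a (total) sequence of $\Pi^1_k$ sets of length $\beta$.

For $k=1$ and $\beta<\omega^2$, the sequence is required to be $\Pi^1_1$ in a recursive indexing. For $k=3$ and $\beta\le u_\omega$, it is required to be an initial segment of a sequence which is $\Pi^1_3$ in the codes. Under AD the boldface classes are defined using arbitrary sequences, which by (A2) agrees with these requirements.

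We use the following elementary facts.
\begin{enumerate}
\item[(D1)] By padding with empty sets, a $\beta$-difference is a total $\beta'$-difference for $\beta'>\beta$. By shifting indices, the complement of a $\beta$-difference is a $(\beta+1)$-difference. For limit $\beta$, the same shift shows that the total $\beta$-differences are closed under complements.
\item[(D2)] Let $2\le\alpha<\omega^2$, $k\ge1$ and $\Gamma=\game^k(\alpha\hy\Pi^1_1(x))$. Then $\Gamma$ contains $\Sigma^1_{k+1}(x)$ and $\Pi^1_{k+1}(x)$, since $2\hy\Pi^1_1$ contains $\Sigma^1_1$ and $\Pi^1_1$. It is closed under recursive substitution. It is closed under $\wedge$, $\vee$ and integer quantifiers, since a player can choose with his first move which game is played. The boldface class is likewise closed under countable unions and intersections. If the games involved are determined, then $\Gamma\subseteq\Delta^1_{k+2}(x)$, and complements of $\Gamma$ sets are $\game^k((\alpha+1)\hy\Pi^1_1(x))$.
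\item[(D3)] The classes $\game^k(\alpha\hy\bP1)$ have universal sets, and so are not closed under complements. The same is true of $\theta\hy\bP3$ for $\omega\le\theta\le u_\omega$, and under AD of $\theta\hy\bP5$ for $\omega\le\theta<\bd^1_5$. For these, take a universal $\Sigma^1_3$ or $\Sigma^1_5$ set $U$, and put $y\notin B^e_\xi$ iff $U(e,w,y)$ holds for some code $w$ of $\xi$.
\end{enumerate}

\begin{lemma}\label{lem:strict}
Let $\Lambda=\game^{k-1}(\alpha\hy\bP1)$, where $k\in\{3,5\}$, and let $\theta$ be a limit ordinal as in \textup{(D3)}. Suppose that $\beta\hy\bP k\subseteq\Lambda$ for all $\beta<\theta$, and that every set in $\Lambda$ is total $\theta\hy\bP k$. Then $\beta\hy\bP k\subsetneq\Lambda$ for $\beta<\theta$, and $\Lambda\subsetneq\beta\hy\bP k$ for $\beta\ge\theta$.
\end{lemma}
\begin{proof}
If $\Lambda=\beta\hy\bP k$ with $\beta<\theta$, then $\Lambda$ is closed under complements by (D1). If $\theta\hy\bP k\subseteq\Lambda$, then every $\theta\hy\bP k$ set is total, so $\theta\hy\bP k$ is closed under complements. Both conclusions contradict (D3).
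\end{proof}

\subsection{Uniform families}

In the rest of this section and in Section~\ref{sec:general}, $m$ is odd, $\bd=\bd^1_m$, and we are in one of two situations.
\begin{itemize}
\item $m=1$ and $\bD2$-determinacy holds. All lightface classes are relativized to a fixed real $x$, which we suppress.
\item $m\ge3$ and AD holds. The suppressed real may be enlarged at any time, so we need not distinguish lightface from boldface.
\end{itemize}
Fix a complete $\Pi^1_m$ set $P$ with a $\Pi^1_m$ norm $a\mapsto|a|$ onto $\bd$. For $m=1$ take $P=\WO$. Every $\bS m$ subset of $P$ is bounded in this norm.

A family $(V_t)_{t\in\bd^k}$ is \emph{uniformly} $\Sigma^1_m$ if there is a $\Sigma^1_m$ relation $R$ such that $p\in V_{|\vec a|}\leftrightarrow R(\vec a,p)$ for all $\vec a\in P^k$. Uniformly $\Pi^1_m$ families are defined in the same way, and uniformly $\Delta^1_m$ means both. The uniform coding lemma \cite{KKMW}, applied to sets of indices, gives:
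\begin{enumerate}
\item[(A3)] Under AD, every family of $\bS m$ sets indexed by $\bd^k$ is uniformly $\bS m$. The same holds for $\bP m$.
\end{enumerate}
Uniformly $\Delta^1_m$ families are closed under bounded ordinal quantification. For $m=1$ such a quantifier is an integer quantifier in the codes. For $m\ge3$ use (A2) and (A3).

\begin{lemma}\label{lem:filt}
Let $(V_t)_{t\in\bd^k}$ be uniformly $\Pi^1_m$. There is a uniformly $\Delta^1_m$ family $(V_{t,\eta})_{t\in\bd^k,\eta<\bd}$, increasing in $\eta$, such that $V_{t,\eta}\subseteq V_t$ and every $\bS m$ subset of $V_t$ is contained in some $V_{t,\eta}$.
\end{lemma}
\begin{proof}
Let $R\in\Pi^1_m$ witness the uniformity.

Suppose $m=1$. Let $T_t(p)$ be the tree of attempts to build codes $\vec a$, isomorphisms between these codes and the ordinals in $t$, and a witness to the $\Sigma^1_1$ statement $\neg R(\vec a,p)$. It is wellfounded iff $p\in V_t$. A copy of it is arithmetical, uniformly in $p$ and any codes for $t$. Let $V_{t,\eta}$ be the set of $p$ for which $T_t(p)$ has rank less than $\eta$, and apply $\bS1$-boundedness.

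Suppose $m\ge3$. Write $R=g^{-1}[P]$ with $g$ continuous, and fix $t$. Let $V^\exists_\eta$, respectively $V^\forall_\eta$, be the set of $p$ such that $g(\vec a,p)\in P$ and $|g(\vec a,p)|<\eta$ for some, respectively all, $\vec a$ with $|\vec a|=t$. These sets are $\bS m$ and $\bP m$ respectively, and $V^\forall_\eta\subseteq V^\exists_\eta\subseteq V_t$. By boundedness, every $\bS m$ subset of $V_t$ lies in some $V^\forall_\eta$. Let $e(\eta)>\eta$ be least with $V^\exists_\eta\subseteq V^\forall_{e(\eta)}$. Then
\[
V_{t,\eta}=\bigcup_{i<\omega}V^\exists_{e^i(\eta)}=\bigcup_{i<\omega}V^\forall_{e^i(\eta)}
\]
is $\bD m$ and is as required. Uniformity follows from (A3).
\end{proof}

\section{From differences to games and back}\label{sec:general}

\begin{definition}
A \emph{$\Gamma$-coding} of an ordinal $\lambda$ is a surjection $\pi:D\to\lambda$, with $D\subseteq\R$ in $\Sigma^1_{m+2}$, such that each of the relations $\pi(w)<\pi(w')$ and $\pi(w)\le\pi(w')$ is the restriction to $D\times D$ of a relation in $\Gamma$.
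\end{definition}

\begin{lemma}\label{lem:lower}
Let $\Gamma=\game^m(\alpha\hy\Pi^1_1)$, where $2\le\alpha<\omega^2$. Let $\pi:D\to\lambda$ be a $\Gamma$-coding and let $h:\lambda\to\beta+1$ be onto. If $m=1$, assume also that $\beta<u_\omega$ and that $\{\beta\}$ and the graph of $h\circ\pi$ are $\Delta^1_3$ in the codes. Then
\[
\beta\hy\Pi^1_{m+2}\subseteq\game\Gamma.
\]
If $m\ge3$, there is also a prewellordering of $\R$ in $\Gamma$ of length at least $\beta$.
\end{lemma}
\begin{proof}
Let $A$ be the difference of $(B_\xi)_{\xi<\beta}$. Let $T_y$ be the set of nonempty finite sequences $(\xi_0,\dots,\xi_j)$ from $\lambda$ such that
\[
h(\xi_0)>\dots>h(\xi_j)\quad\text{and}\quad y\notin B_{h(\xi_i)}\text{ for all }i\le j.
\]
Call $h(\xi_j)$ the \emph{value} of the sequence. The tree $T_y$ is nonempty, as $B_\beta=\emptyset$, and it has no infinite branch. So it has a least element $s_y$ in the Kleene--Brouwer ordering $\le_{\mathrm{KB}}$. Since $s_y$ has no proper extension in $T_y$, its value is the least $\xi$ with $y\notin B_\xi$. Thus $y\in A$ iff $s_y$ has odd value.

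For $i\in\{0,1\}$, consider the set of $(y,\vec w)$ such that $\vec w\in D^{<\omega}$, $\pi(\vec w)\in T_y$, and the value of $\pi(\vec w)$ has parity $i$. This set is $\Sigma^1_{m+2}$. For $m=1$ this follows from the hypothesis on $h$. For $m\ge3$ it follows from (A2), because the fibers of $\pi$ are $\bS{m+2}$ and $\lambda<\bd^1_{m+2}$ by (A1). Write the set as $\exists v\,Q_i(y,\vec w,v)$ with $Q_i\in\Pi^1_{m+1}$. By (D2) there is $R\in\Gamma$ which expresses $\pi(\vec w)\le_{\mathrm{KB}}\pi(\vec w')$ on $D^{<\omega}$.

Let I play $(\vec w,v)$ and II play $(\vec w',v')$, and let I win iff
\[
Q_1(y,\vec w,v)\wedge\bigl(\neg Q_0(y,\vec w',v')\vee R(\vec w,\vec w')\bigr).
\]
This payoff is in $\Gamma$. If $y\in A$, then I wins by playing codes for $s_y$ and a witness to $Q_1$. If $y\notin A$, let II play codes for $s_y$ and a witness to $Q_0$. Should I satisfy $Q_1$, his sequence has odd value and so lies strictly above $s_y$. Hence II wins. This shows $A\in\game\Gamma$.

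Now let $m\ge3$, and let $T$ be the tree obtained when all $B_\xi$ are empty. A node of value $\xi$ has rank $\xi$ in $T$, so $(T,\le_{\mathrm{KB}})$ has order type at least $\beta$. The set of $\vec w\in D^{<\omega}$ with $\pi(\vec w)\in T$ is the projection of a $\bP{m+1}$ set $Q$. Order the pairs $(\vec w,v)\in Q$ by applying $R$ to their first coordinates, and put all other reals into one class at the bottom. By (D2) this prewellordering is in $\Gamma$.
\end{proof}

For the opposite direction we approximate the winner of a game by $\Sigma^1_m$ sets. Below, $J$ ranges over the players I and II.

\begin{definition}
Let $\mathcal F$ be a countably complete filter on $\bd^k$. A set $A$ is \emph{$\mathcal F$-approximable} if there are uniformly $\Sigma^1_m$ families $(A^\I_t)$ and $(A^\II_t)$ such that:
\begin{enumerate}
\item $A^\I_t\cap A^\II_t=\emptyset$ for every $t$;
\item if $p\in A$, then $p\in A^\I_t$ for $\mathcal F$-almost all $t$;
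\item if $p\notin A$, then $p\in A^\II_t$ for $\mathcal F$-almost all $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
Let $0<\kappa<\bd$ be finite or a limit ordinal, and finite if $m=1$. Let $B\subseteq\R\times\R$ be total $\omega\kappa\hy\Pi^1_m$. There are uniformly $\Delta^1_m$ families $(E^J_\eta)_{\eta<\bd}$ with the following properties.
\begin{enumerate}
\item If $\sigma$ is a winning strategy for $J$ in $G(B_p)$, then $(p,\sigma)\in E^J_\eta$ for a club of $\eta<\bd$.
\item For any $p,\sigma,\sigma'$, the set of $\eta$ with $(p,\sigma)\in E^\I_\eta$ and $(p,\sigma')\in E^\II_\eta$ has order type less than $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be the difference of the total sequence $(B_\xi)_{\xi<\omega\kappa}$, and let $(B_{\xi,\gamma})$ be given by Lemma~\ref{lem:filt}. Say that even ordinals \emph{belong to} I and odd ordinals to II. A run $r$ is lost by the player to whom the least $\xi$ with $(p,r)\notin B_\xi$ belongs.

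Put $(p,\sigma)\in V^J_{\gamma,\gamma'}$ iff $\sigma$ is a strategy for $J$ and, for every run $r$ according to $\sigma$ and every $\xi<\omega\kappa$ belonging to $J$,
\[
(p,r)\in\bigcap_{\zeta<\xi}B_{\zeta,\gamma}\ \longrightarrow\ (p,r)\in B_{\xi,\gamma'}.
\]
This family is uniformly $\Pi^1_m$. Let $(V^J_{\gamma,\gamma',\gamma''})$ be given by Lemma~\ref{lem:filt}, and define
\[
(p,\sigma)\in E^J_\eta\ \leftrightarrow\ \eta>0\wedge\forall\gamma<\eta\ \exists\gamma',\gamma''<\eta\ \ (p,\sigma)\in V^J_{\gamma,\gamma',\gamma''}.
\]
These families are uniformly $\Delta^1_m$.

Suppose $\sigma$ is winning for $J$, and fix $\gamma$. For $\xi$ belonging to $J$, the pairs $(p,r)\in\bigcap_{\zeta<\xi}B_{\zeta,\gamma}$ with $r$ according to $\sigma$ form a $\bS m$ subset of $B_\xi$. So they lie in some $B_{\xi,\gamma'}$. As $\bd$ is regular, one $\gamma'$ works for all $\xi$. Hence $(p,\sigma)\in V^J_{\gamma,\gamma',\gamma''}$ for some $\gamma''$. Taking closure points gives (1).

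Suppose (2) fails, as witnessed by an increasing sequence $(\eta_i)_{i<\kappa}$. We may assume $\sup_{j<i}\eta_j<\eta_i$ for all $i$, passing to $(\eta_{i+1})_{i<\kappa}$ if $\kappa$ is a limit. Let $r$ be the run of $\sigma$ against $\sigma'$. We show by induction on $\xi=\omega i+j$, where $j<\omega$, that $(p,r)\in B_{\xi,\gamma'}$ for some $\gamma'<\eta_i$.

By the induction hypothesis and the discontinuity of the sequence, there is one $\gamma<\eta_i$ with $(p,r)\in\bigcap_{\zeta<\xi}B_{\zeta,\gamma}$. If $\xi$ belongs to $J$, then $E^J_{\eta_i}$ supplies the required $\gamma'$. This completes the induction. So $(p,r)$ lies in every $B_\xi$, contrary to totality.
\end{proof}

\begin{lemma}\label{lem:KW}
Let $A\subseteq\R\times\R$ be $\Pi^1_{m+2}$ and $\mathcal F$-approximable, where $\mathcal F$ is on $\bd^k$. There are a $\Pi^1_{m+1}$ set $Z\subseteq\R\times\R$ and functions $F_{y,z}:\bd^k\to\bd$, for $(y,z)\in Z$, with the following properties.
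\begin{enumerate}
\item There is a uniformly $\Sigma^1_m$ family $(H_{t,\eta})$ such that, for $(y,z)\in Z$, we have $F_{y,z}(t)\le\eta$ iff $(y,z)\in H_{t,\eta}$.
\item Suppose $\theta$ is a limit ordinal and $\rho:Z\to\theta$ satisfies $\rho(y,z')<\rho(y,z)$ whenever $F_{y,z'}<F_{y,z}$ holds $\mathcal F$-almost everywhere. Suppose the sets $\{(y,z)\in Z:\rho(y,z)\le\xi\}$ are $\Sigma^1_{m+2}$. If $m=1$, suppose that $\theta\le u_\omega$ and that this holds in the codes for $\xi$. Then $\game A$ is total $\theta\hy\Pi^1_{m+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix approximations $A^J_t$. Define $z'\prec_{y,t}z$ iff $z\le_Tz'$ and:
\begin{itemize}
\item every strategy $\sigma\le_Tz$ for I has a run $r\le_Tz'$ with $(y,r)\in A^\II_t$;
\item every strategy $\sigma\le_Tz$ for II has a run $r\le_Tz'$ with $(y,r)\in A^\I_t$.
\end{itemize}
These relations are uniformly $\Sigma^1_m$. Call $z$ \emph{$(y,t)$-bad} if it begins an infinite $\prec_{y,t}$-descending chain. Badness is uniformly $\Sigma^1_m$, and it is closed downward under $\le_T$, since the first term of a chain may be replaced by any real it computes. Put $(y,z)\in Z$ iff $z$ is not $(y,t)$-bad for any $t$. Then $Z$ is $\Pi^1_{m+1}$, and each section $Z_y$ is closed upward under $\le_T$.

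\begin{claim}\label{claim:nonempty}
Every $Z_y$ is nonempty.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:nonempty}]
Suppose $Z_y=\emptyset$. Order $\bd^k$ first by maximum and then lexicographically. Let $t(z)$ be the least $t$ such that $z$ is $(y,t)$-bad. If $z\le_Tz'$, then $t(z)\le t(z')$.

Let I play reals $r_0,a$ and II play reals $r_1,b$, digit by digit. Put $r=r_0\oplus r_1$ and $z=r\oplus a\oplus b$, and let I win iff $(y,r)\in A^\I_{t(z)}$. For $\vec a\in P^k$, the statement $t(z)=|\vec a|$ is the conjunction of a $\Sigma^1_m$ and a $\Pi^1_m$ statement. So the payoff and its complement are both $\bS{m+1}$, and the game is determined.

Let $z_0$ be a real coding a winning strategy. Put $t=t(z_0)$ and take an infinite chain $z_0\succ_{y,t}z_1\succ_{y,t}\cdots$. Let the opponent use $z_0$ as his auxiliary real, $a$ or $b$. The winning strategy then induces a strategy $\sigma\le_Tz_0$ for producing $r$. If $r\le_Tz_1$ is a run of $\sigma$, the corresponding real $z$ satisfies $z_0\le_Tz\le_Tz_1$. As $z_1$ is $(y,t)$-bad, it follows that $t(z)=t$.

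If the winner is I, choose such an $r$ with $(y,r)\in A^\II_t$. If the winner is II, choose it with $(y,r)\in A^\I_t$. In either case the winning strategy loses this run, a contradiction.
\end{proof}

We next define the functions $F_{y,z}$. Let $\prec_{y,\vec a}$ be a $\Sigma^1_m$ relation which equals $\prec_{y,|\vec a|}$ for $\vec a\in P^k$. Write $b<^*c$ for the $\Pi^1_m$ relation ``$b\in P$, and either $c\notin P$ or $|b|<|c|$''. By the recursion theorem there is a recursive $g$ such that
\[
g(\vec a,y,z)\in P\ \leftrightarrow\ \forall z'\bigl(z'\prec_{y,\vec a}z\to g(\vec a,y,z')<^*g(\vec a,y,z)\bigr).
\]
Fix $\vec a\in P^k$. By induction on the wellfounded part of $\prec_{y,\vec a}$, we have $g(\vec a,y,z)\in P$ for every $z$ in it. Indeed, if this held for all predecessors of $z$ and failed for $z$, then the right side would be true and the left side false. It follows that $z\mapsto|g(\vec a,y,z)|$ is order preserving on the wellfounded part.

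For $(y,z)\in Z$ put
\[
F_{y,z}(t)=\min\{|g(\vec a,y,z)|:\vec a\in P^k,\ |\vec a|=t\}.
\]
Property (1) is immediate. Also, if $z\in Z_y$ and $z'\prec_{y,t}z$, then $F_{y,z'}(t)<F_{y,z}(t)$.

Let $\rho$ be as in (2). Let $\xi_y$ be the least value of $\rho(y,\cdot)$ on $Z_y$, and suppose $z$ attains it. We claim that $z$ computes a winning strategy for one of the players in $G(A_y)$. If not, choose for every strategy recursive in $z$ a run which it loses. Let $z'$ compute $z$ and all these runs. Then $z'\in Z_y$, and by countable completeness $z'\prec_{y,t}z$ for almost all $t$. This gives $\rho(y,z')<\xi_y$, which is impossible.

For $\xi<\theta$ define
\begin{align*}
y\notin B_{2\xi}&\leftrightarrow\exists z\in Z_y\,\bigl(\rho(y,z)\le\xi\wedge\text{no }\sigma\le_Tz\text{ is winning for I in }G(A_y)\bigr),\\
y\notin B_{2\xi+1}&\leftrightarrow\exists z\in Z_y\ \rho(y,z)\le\xi.
\end{align*}
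The right sides are $\Sigma^1_{m+2}$, since $A$ is $\Pi^1_{m+2}$. The least $\zeta$ with $y\notin B_\zeta$ is $2\xi_y+1$ if I has a winning strategy in $G(A_y)$, and is $2\xi_y$ otherwise. So $(B_\zeta)_{\zeta<\theta}$ is total and its difference is $\game A$.
\end{proof}

\section{The position of $\game^2(\alpha\hy\Pi^1_1)$}\label{sec:three}

In this section $m=1$, and $n,\alpha$ are as in Theorem~\ref{thm:three}.

\begin{lemma}\label{lem:compare}
The map $w\mapsto|w|$ on $\WO_{n+1}$ is a $\game(\alpha\hy\Pi^1_1)$-coding of $u_{n+1}$.
\end{lemma}
\begin{proof}
For $n=0$ the comparisons are $\Pi^1_1$. Let $n\ge1$. It suffices to treat $\alpha=\omega n$.

Suppose $w=\langle\tau,z^{\#}\rangle$, $\ell$ is a linear order on $\omega$, and $c_1<_\ell\dots<_\ell c_n$. Form the Ehrenfeucht--Mostowski model of $z^{\#}$ on the order $\ell+\omega$. Let $O(w,\ell,\vec c)$ be the linear order of its ordinals below $\tau(z,\vec c)$. This order is uniformly arithmetical in $(w,\ell,\vec c)$. If $\ell$ is a wellorder, $c_i$ has position $\gamma_i$, and $\gamma_i$ is the $\gamma_i$-th $z$-indiscernible, then its order type is $\tau^{L[z]}(z,\vec\gamma)$.

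Given $w,w'\in\WO_{n+1}$, indiscernibility therefore yields a club $C_0\subseteq\omega_1$ with the following property. Whenever $\ell$ is a wellorder and the positions of the $c_i$ lie in $C_0$, the order types of $O(w,\ell,\vec c)$ and $O(w',\ell,\vec c)$ compare as $|w|$ and $|w'|$ do.

Consider the game in which I plays reals $(a_\xi)_{\xi<\omega n}$ and II plays $\ell$, $(d_\xi)_{\xi<\omega n}$, $\vec c$ and $e$. The following requirements are checked in order.
\begin{enumerate}
\item II must ensure that $\ell$ is a linear order on $\omega$, that $(d_\xi)$ is $\ell$-increasing, that $c_i=\sup_\ell\{d_\xi:\xi<\omega i\}$, that $c_n$ is the $\ell$-maximum, and that $e$ embeds $O(w',\ell,\vec c)$ into $O(w,\ell,\vec c)$.
\item For each $\xi<\omega n$ in turn: first I must ensure $a_\xi\in\WO$, and then II must ensure that $\ell$ below $d_\xi$ is a wellorder of type at least $|a_\xi|$.
\end{enumerate}
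The first player to violate a requirement loses, and II wins if there is no violation. All the requirements are $\Pi^1_1$. With a vacuous requirement for I placed first, they alternate between I and II in order type $\omega n$. So the payoff is $\omega n\hy\Pi^1_1$ in $(w,w')$ and the run, and the game is determined.

Suppose I has a winning strategy. Fix $\xi<\omega n$ and $\gamma<\omega_1$. Consider the plays of II against this strategy for which (1) holds and, for all $\zeta<\xi$, both requirements at $\zeta$ hold and $d_\zeta$ has position at most $\gamma$. They form a Borel set, on which $a_\xi\in\WO$. So there is $b(\gamma)<\omega_1$ bounding $|a_\xi|$ on this set, for all $\xi$ at once. Choose $(\eta_\xi)_{\xi<\omega n}$ in $C_0$, closed under $b$, with $\sup_{\zeta<\xi}\eta_\zeta<\eta_\xi$. Put $\gamma_i=\sup_{\xi<\omega i}\eta_\xi\in C_0$.

If $|w'|\le|w|$, then II can satisfy (1) with a wellorder $\ell$ of type $\gamma_n+1$ in which $d_\xi$ has position $\eta_\xi$. By induction on $\xi$ we get $|a_\xi|\le b(\sup_{\zeta<\xi}\eta_\zeta)<\eta_\xi$, so II meets every requirement and wins. Hence $|w|<|w'|$.

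Suppose II has a winning strategy. On the Borel set of plays of I with $a_\zeta\in\WO$ and $|a_\zeta|\le\gamma$ for all $\zeta\le\xi$, the order $\ell$ is wellfounded below $d_\xi$. So the position of $d_\xi$ is bounded by some $b(\gamma)<\omega_1$. Choose $\eta_\xi$ and $\gamma_i$ as before, and let I play codes $a_\xi$ for the $\eta_\xi$. The position of $d_\xi$ then lies in $[\eta_\xi,\eta_{\xi+1})$. So $\ell$ is a wellorder in which $c_i$ has position $\gamma_i$, and $e$ shows that $|w'|\le|w|$.

Thus I has a winning strategy iff $|w|<|w'|$. For $|w|\le|w'|$, require instead that $e$ embed $O(w',\ell,\vec c)+1$ into $O(w,\ell,\vec c)$.
\end{proof}

\begin{lemma}\label{lem:lower3}
If $\beta$ is definable in $L[x]$ from $x,u_1,\dots,u_{n+1}$, then $\beta\hy\Pi^1_3(x)\subseteq\game^2(\alpha\hy\Pi^1_1(x))$.
\end{lemma}
\begin{proof}
Let $h$ be the $L[x^{\#}]$-least surjection of $u_{n+1}$ onto $\beta+1$. Both $\beta$ and $h$ are definable in $L[x^{\#}]$ from $x^{\#},u_1,\dots,u_{n+1}$. Since $x^{\#}$ is $\Delta^1_3(x)$, both are $\Delta^1_3(x)$ in the codes. Apply Lemma~\ref{lem:lower} to the coding of Lemma~\ref{lem:compare}.
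\end{proof}

\begin{lemma}\label{lem:upper3}
Every $\game^2(\alpha\hy\Pi^1_1(x))$ set is total $u_{n+2}\hy\Pi^1_3(x)$.
\end{lemma}
\begin{proof}
Let the set be $\game A$, where $A=\game B$ and $B$ is $\alpha\hy\Pi^1_1(x)$. Then $A$ is $\Delta^1_3(x)$ and $B$ is total $\omega(n+1)\hy\Pi^1_1(x)$. Apply Lemma~\ref{lem:cert} with $\kappa=n+1$. For increasing $t=(\eta_0,\dots,\eta_n)$ put
\[
A^J_t=\{p:\exists\sigma\,\forall i\le n\ (p,\sigma)\in E^J_{\eta_i}\},
\]
and for other $t$ put $A^J_t=\emptyset$. Let $\mathcal F$ be generated by the sets $[C]^{n+1}$ with $C\subseteq\omega_1$ club. Each $G(B_p)$ is determined, so these families show that $A$ is $\mathcal F$-approximable.

Take $Z$, $F_{y,z}$ and $H_{t,\eta}$ from Lemma~\ref{lem:KW}. By $\Sigma^1_1$-absoluteness, $(y,z)\in H_{t,\eta}$ holds iff it is forced over $L[x,y,z]$ by collapsing the ordinals in $t$ and $\eta$. So there is one Skolem term $\tau$ such that
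\[
F_{y,z}(t)=\tau^{L[x,y,z]}(x,y,z,t)
\]
for all $(y,z)\in Z$ and $t\in[\omega_1]^{n+1}$. Put
\[
\rho(y,z)=\tau^{L[x,y,z]}(x,y,z,u_1,\dots,u_{n+1})<u_{n+2}.
\]
This function is $\Delta^1_3(x)$ in the codes. If $F_{y,z'}<F_{y,z}$ on some $[C]^{n+1}$, evaluate both functions at $(x,y,z,z')$-indiscernibles in $C$ to see that $\rho(y,z')<\rho(y,z)$. Now apply Lemma~\ref{lem:KW}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The lightface inclusions are Lemmas~\ref{lem:lower3} and~\ref{lem:upper3}. Each $\beta<u_{n+2}$ satisfies the hypothesis of Lemma~\ref{lem:lower3} for a cone of $x$. So Lemma~\ref{lem:strict} applies with $\theta=u_{n+2}$.
\end{proof}

\section{The position of $\game^4(\alpha\hy\bP1)$}\label{sec:five}

From now on we assume AD. A measure is a countably complete ultrafilter, and $j_\mu(\gamma)$ is the order type of the ultrapower of $\gamma$ by $\mu$.

\subsection{Passing to the next odd level}

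Let $m\ge3$ be odd, let $\bd=\bd^1_m$, and let $\bd^-$ be its cardinal predecessor. In this subsection we assume:
\begin{enumerate}
\item[(K)] There is a surjection $z\mapsto X_z$ of $\R$ onto $\mathcal P(\bd^-)$ such that $\{z:\xi\in X_z\}$ is $\bD m$ for each $\xi<\bd^-$.
\end{enumerate}
For $m=3$ this is a theorem of Kunen; see \cite{solovay}.

A function $f$ from an ordinal $\beta$ to the ordinals is of the \emph{correct type} if $\sup_{j<i}f(j)<f(i)$ for all $i$, and there is an increasing $g$ on $\omega\beta$ with $f(i)=\sup_{\xi<\omega(i+1)}g(\xi)$.

\begin{definition}
A measure $\nu$ on $\beta<\bd$ is \emph{tame} if, for every sequence $(E_i)_{i<\beta}$ of $\bD m$ sets, the limit $\{p:\forall^*_\nu i\ p\in E_i\}$ is $\bD m$. For tame $\nu$, let $W(\nu)$ be the filter generated by the sets
\[
\{[f]_\nu: f:\beta\to C\text{ is of the correct type}\},\qquad C\subseteq\bd\text{ club}.
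\]
\end{definition}

The next lemma is Martin's proof of the weak partition property, together with a calculation of the complexity of its payoff.

\begin{lemma}\label{lem:partition}
Let $\nu$ be a tame measure on $\beta<\bd$, and put $\epsilon=\omega(\beta+1)$.
\begin{enumerate}
\item $[f]_\nu<\bd$ for every $f:\beta\to\bd$.
\item Let $(H_{t,\gamma})_{t,\gamma<\bd}$ be $\bS m$ sets. There is $H\in\game((\epsilon+2)\hy\bP m)$ such that, for each $p$, some club $C\subseteq\bd$ satisfies
\[
p\in H\ \leftrightarrow\ p\in H_{[f\upharpoonright\beta]_\nu,\,f(\beta)}
\]
for all $f:\beta+1\to C$ of the correct type.
\end{enumerate}
\end{lemma}
\begin{proof}
Using (K) and a pairing function, view each real $z$ as coding a sequence $(R^z_\xi)_{\xi<\epsilon}$ of binary relations on $\bd^-$. Call $z$ \emph{good at} $\xi$ if $R^z_\xi$ is wellfounded. In that case let $z(\xi)$ be the supremum of the ranks of its points. Every function from $\epsilon$ to $\bd$ is bounded, and so is coded in this way.

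Code the ordinals below $\bd^-$ by a $\bD m$ norm. By (A2), $R^z_\xi$ is $\bD m$ as a relation of $z$ and the codes. It follows that goodness at $\xi$ is $\bP m$. By (A1), it also follows that $z(\xi)$ is bounded below $\bd$ on any $\bS m$ set of reals good at $\xi$. Finally, induction on ranks and (A2) show that ``$z$ is good at $\xi$ and $z(\xi)\le\gamma$'' is $\bD m$ for each $\gamma<\bd$.

For (1), let $\gamma$ bound $f$. Consider the reals $z$ which are good at every $i<\beta$ with $z(i)\le\gamma$. On them, the wellfounded relation $\forall^*_\nu i\ z(i)<z'(i)$ is $\bD m$ by tameness. Its rank is at least $[f]_\nu$, and is less than $\bd$ by (A1).

For (2), let I play $z$ and II play $z'$. If there is a least $\xi<\epsilon$ at which one of them is not good, then I loses if $z$ is not good at $\xi$, and II loses otherwise. If both are good everywhere, put
\[
f_{z,z'}(i)=\sup_{\xi<\omega(i+1)}\max(z(\xi),z'(\xi))\qquad(i\le\beta),
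\]
and let I win iff $p\in H_{[f_{z,z'}\upharpoonright\beta]_\nu,\,f_{z,z'}(\beta)}$. Let $H$ be the set of $p$ for which I has a winning strategy.

The set $K$ of pairs which are good everywhere is $\bP m$ by (A2). Write $K=k^{-1}[P]$ with $k$ continuous, and let $K_\eta$ be the $\bD m$ set of pairs in $K$ with $|k(z,z')|=\eta$. On $K_\eta$ the ordinal $f_{z,z'}(\beta)$ is bounded, and by (1) so is $[f_{z,z'}\res\beta]_\nu$. By (A2) and tameness, each pair of values of these two ordinals is taken on a $\bD m$ subset of $K_\eta$. So by (A2), the set of $(p,z,z')$ won by I with $(z,z')\in K_\eta$ is $\bS m$.

By (A3), a single $\bS m$ relation $S$ therefore expresses that I wins, for all $(z,z')\in K$. List the goodness conditions alternately for I and II, in order type $2\epsilon=\epsilon$. Follow them by the whole space and then by the complement of $S$. The difference of this sequence is the payoff, so $H\in\game((\epsilon+2)\hy\bP m)$.

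Now fix $p$ and a winning strategy for either player. For $\xi<\epsilon$ and $\gamma<\bd$, consider the opponent's plays which are good, with value at most $\gamma$, at every $\zeta\le\xi$. They form a $\bD m$ set, and the responses to them are good at $\xi$. By boundedness and regularity, some $b(\gamma)<\bd$ bounds the values of these responses at $\xi$, for all $\xi$ at once. Let $C$ be the club of limit ordinals closed under $b$.

Given $f:\beta+1\to C$ of the correct type, let the opponent play a code for a witness $g$. For $\xi<\omega(i+1)$, the response has value at most $b(g(\xi))<f(i)$ at $\xi$. Hence $f_{z,z'}=f$, and the equivalence in (2) follows.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $\nu$ and $\epsilon$ be as in Lemma~\ref{lem:partition}, and let $\mu=W(\nu)$. Then:
\begin{enumerate}
\item $\mu$ is a measure on $\bd$, and every $\mu$-limit of $\bS m$ sets is $\bD{m+2}$;
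\item $j_\mu(\bd)$ has a $\game((\epsilon+2)\hy\bP m)$-coding.
\end{enumerate}
\end{lemma}
\begin{proof}
A function from $\beta$ to a club $C$ of the correct type remains so when any sufficiently large element of $C$ of cofinality $\omega$ is appended. Apply Lemma~\ref{lem:partition} with $H_{t,\gamma}=H_t$ independent of $\gamma$. Taking each $H_t$ to be $\emptyset$ or $\R$ shows that $\mu$ is an ultrafilter. It is countably complete because the club filter is. For general $H_t$, the set $H$ is their $\mu$-limit. By (A2) the payoff defining $H$ is $\bD{m+1}$, so $H$ is $\bD{m+2}$. This proves (1).

For (2), fix a universal $\Sigma^1_m$ set $U$. Let $U_{t,\gamma}$ be the $\bS m$ set of $w$ such that $U(w,a,b)$ holds for some $a,b\in P$ with $|a|=t$ and $|b|=\gamma$. Let $D$ be the set of $w$ such that, for every $t<\bd$, there is exactly one $\gamma$ with $w\in U_{t,\gamma}$. Call this ordinal $F_w(t)$. The set $D$ is $\bD{m+2}$ by (A2) at level $m+2$. By (A3), every function from $\bd$ to $\bd$ is some $F_w$. So $\pi(w)=[F_w]_\mu$ maps $D$ onto $j_\mu(\bd)$.

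Apply Lemma~\ref{lem:partition} to the $\bS m$ sets
\[
H_{t,\gamma}=\bigcup_{\gamma_0<\gamma_1<\gamma}U_{t,\gamma_0}\times U_{t,\gamma_1}.
\]
Let $w,w'\in D$. For every $t$ and all sufficiently large $\gamma$, we have $(w,w')\in H_{t,\gamma}$ iff $F_w(t)<F_{w'}(t)$. Since $f(\beta)$ may be taken arbitrarily large, $(w,w')\in H$ iff $\pi(w)<\pi(w')$. Using $\gamma_0\le\gamma_1$ instead gives the non-strict comparison.
\end{proof}

\begin{theorem}\label{thm:step}
Let $\theta<\bd$ be an uncountable cardinal, and let $\Lambda=\game^{m-1}(\alpha\hy\bP1)$ with $2\le\alpha<\omega^2$.
\begin{enumerate}
\item Suppose $\beta\hy\bP m\subseteq\Lambda$ for all $\beta<\theta$. Let $\nu_i$, for $i<\omega$, be tame measures on ordinals below $\theta$, and put $\lambda=\sup_ij_{W(\nu_i)}(\bd)$. Then for every $\beta<\lambda^+$ we have $\beta\hy\bP{m+2}\subseteq\game^2\Lambda$, and $\game\Lambda$ contains a prewellordering of length at least $\beta$.
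\item Suppose every set in $\Lambda$ is total $\theta\hy\bP m$. Let $\nu$ be a tame measure on $\theta$ all of whose measure one sets have order type $\theta$. Then every set in $\game^2\Lambda$ is total $j_{W(\nu)}(\bd)\hy\bP{m+2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:ultra}, each $j_{W(\nu_i)}(\bd)$ has a $\game\Lambda$-coding. By (D2), so does the ordinal sum of these ordinals. The sum is at least $\lambda$, so it maps onto $\beta+1$. Apply Lemma~\ref{lem:lower}.

(2) Let $A=\game B$ with $B\in\Lambda$, and put $\mu=W(\nu)$. As $\omega\theta=\theta$, Lemma~\ref{lem:cert} applies with $\kappa=\theta$. If $t=[f]_\nu$ for a strictly increasing $f:\theta\to\bd$, put
\[
A^J_t=\{p:\exists\sigma\,\forall^*_\nu i\ (p,\sigma)\in E^J_{f(i)}\}.
\]
This does not depend on the choice of $f$. For other $t$ put $A^J_t=\emptyset$. These sets are $\bS m$ by tameness, and uniformly so by (A3).

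If $p\in A^\I_t\cap A^\II_t$, then the witnesses $\sigma,\sigma'$ both work on a measure one set of $i$. Its image under $f$ has order type $\theta$, contrary to Lemma~\ref{lem:cert}(2). If $J$ wins $G(B_p)$, then Lemma~\ref{lem:cert}(1) gives $p\in A^J_t$ for $\mu$-almost all $t$. So $A$ is $\mu$-approximable, and it is $\bD{m+2}$ by (D2).

Take $Z$ and $F_{y,z}$ from Lemma~\ref{lem:KW}, and put $\rho(y,z)=[F_{y,z}]_\mu<j_\mu(\bd)$. If $\xi=[F]_\mu$, then $\{(y,z)\in Z:\rho(y,z)\le\xi\}$ is the intersection of $Z$ with the $\mu$-limit of the $\bS m$ sets $H_{t,F(t)}$ of Lemma~\ref{lem:KW}(1). It is $\bD{m+2}$ by Lemma~\ref{lem:ultra}. Now apply Lemma~\ref{lem:KW}(2).
\end{proof}

\subsection{The canonical measures}

Now let $m=3$. Let $W_1^r$ be the $r$-fold product of the club measure on $\omega_1$. Regard it as a measure on $\omega_1$ by ordering increasing tuples $(\gamma_1,\dots,\gamma_r)$ lexicographically according to $(\gamma_r,\gamma_1,\dots,\gamma_{r-1})$. We have $j_{W_1^r}(\omega_1)=\omega_{r+1}$. For $r\ge1$, Jackson's measure $S_1^r$ on $\omega_{r+1}$ is generated by the sets
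\[
X_C=\{[F]_{W_1^r}:F:\omega_1\to C\text{ is of the correct type}\},\qquad C\subseteq\omega_1\text{ club};
\]
see \cite{handbook}. Put $S_1^0=W_1^1$. Let $\nu_{r,k}$ be the $k$-fold product of $S_1^r$. We regard it as a measure on the ordinal $(\omega_{r+1})^k$ through the lexicographic order, the outermost coordinate of the product being the most significant.

We quote the following case of the computation, in \cite{JK}, of the ultrapowers attached to basic order types. It rests on \cite{jackson}, where the measure $W(S_1^r)$ is called $W_3^r$.

\begin{theorem}[Jackson--Khafizov]\label{thm:JK}
For $r\ge0$ and $k\ge1$,
\[
j_{W(\nu_{r,k})}(\bd^1_3)=\aleph_{\omega+\omega^{\omega^r\cdot k}+1}.
\]
\end{theorem}

The other properties that we need are elementary.

\begin{lemma}\label{lem:tame}
Each $\nu_{r,k}$ is tame. For $r\ge1$, every $S_1^r$-measure one set has order type $\omega_{r+1}$.
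\end{lemma}
\begin{proof}
Products of tame measures are tame, by taking iterated limits. A measure is also tame if it has a base $(Y_z)_{z\in\R}$ with $\{z:\xi\in Y_z\}\in\bD3$ for every $\xi$. Indeed, the limit of $(E_\xi)$ is then defined by
\[
\exists z\,\forall\xi\,(\xi\in Y_z\to p\in E_\xi).
\]
This is $\bS3$ by (A2), and the same applies to its complement. The sets $I_z$ of countable $z$-indiscernibles form such a base for $W_1^1$. So every $W_1^r$ is tame.

For $S_1^r$ with $r\ge1$, let $Y_z$ be the set of $[F]_{W_1^r}$ such that $F$ is of the correct type and $F(t)\in I_z$ almost everywhere. It contains $X_{I_z}$. The sets $\{z:\xi\in Y_z\}$ are $\bD3$ because $W_1^r$ is tame. It remains to see that the $Y_z$ form a base.

Let $C$ be a club with increasing enumeration $c$. Choose $z$ so that $I_z\subseteq C$ and every element of $I_z$ is closed under $(s,t)\mapsto c(s+\omega t)$. Let $F$ represent an element of $Y_z$ as above. Put $F'(t)=F(t)$ if $F(t)\in I_z$. Otherwise let $F'(t)$ be the $\omega$-th element of $C$ above $\sup_{t'<t}F'(t')$.

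Suppose $F(t)\in I_z$, and put $s=\sup_{t'<t}F(t')$. Then $s,t<F(t)$. By induction, $F'(t')\le c(s+\omega(t'+1))$ for $t'<t$. Hence
\[
\sup_{t'<t}F'(t')\le c(s+\omega t)<F(t).
\]
So $F':\omega_1\to C$ is of the correct type and equals $F$ almost everywhere. Thus $Y_z\subseteq X_C$.

Finally, given $G:\omega_1\to\omega_1$, put $s(t)=\sum_{t'<t}\omega(G(t')+1)$. For $G'\le G$, the function
\[
t\mapsto c\bigl(s(t)+\omega(G'(t)+1)\bigr)
\]
is of the correct type and takes values in $C$. Passing to equivalence classes embeds $[G]_{W_1^r}$ into $X_C$. As $G$ was arbitrary, $X_C$ has order type $\omega_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $\Lambda=\game^2(\alpha\hy\bP1)$ and $\theta=\omega_{n+2}$. By Theorem~\ref{thm:three} and Lemma~\ref{lem:upper3}, the hypotheses on $\Lambda$ in both parts of Theorem~\ref{thm:step} hold.

Apply part (1) to the measures $\nu_{n,k}$, $k\ge1$, which live on ordinals below $\omega_{n+2}$. Theorem~\ref{thm:JK} gives
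\[
\lambda=\sup_k\aleph_{\omega+\omega^{\omega^n\cdot k}+1}=\aleph_{\omega^{\omega^{n+1}}},
\]
so $\lambda^+=\theta_n$. Apply part (2) to $\nu=S_1^{n+1}=\nu_{n+1,1}$. Theorem~\ref{thm:JK} gives $j_{W(\nu)}(\bd^1_3)=\theta_n$. So the two bounds meet. Since $\theta_n<\bd^1_5$ by Lemma~\ref{lem:ultra} and (A1), Lemma~\ref{lem:strict} finishes the proof.
\end{proof}

\subsection{Prewellorderings}

To treat $\bG_{3,n}$ we need the Martin--Neeman representation with a careful count of indiscernibles. We derive it from three standard facts, used for $k\in\{0,1\}$. Write $\vec u=(u_1,\dots,u_n)$.
\begin{enumerate}
\item[(M1)] For each formula $\psi$ there is $\psi'$ such that, for all reals $z$ and $p\in M_k(z)$, we have $M_k(p)\models\psi(p,\vec u)$ iff $M_k(z)\models\psi'(p,\vec u)$. This comes from background constructions; see \cite[Section 2]{levinson}.
\item[(M2)] For all reals $p,\sigma$ there is a countable iteration from $M_{k+1}(p)$ to some $N$, based below the least Woodin cardinal and fixing $\vec u$, with the following property. Every condition in the collapse of the least Woodin cardinal of $N$ to $\omega$ belongs to an $N$-generic $g$ with $\sigma\in N[g]$. Each such $N[g]$ can be canonically reorganized as $M_k(z)$ for a real $z$. This is Woodin's genericity iteration; see \cite{steel}.
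\item[(M3)] For each formula $\psi$ there is $\psi^*$ such that, for every $p$ and a cone of $z$, we have $M_{k+1}(p)\models\psi(p,\vec u)$ iff $M_k(z)\models\psi^*(p,\vec u)$. The formula $\psi^*$ evaluates $\psi$ in the internally defined direct limit of iterates of $M_{k+1}(p)$. See \cite{SW} for $k=0$ and \cite{sargsyan,MS} for $k\geq1$, relativized to $p$.
\end{enumerate}

\begin{lemma}\label{lem:mice}
For every $n<\omega$,
\[
\game^3(\max(2,\omega n)\hy\bP1)\subseteq\bG_{3,n}\subseteq\game^3({<}\omega(n+1)\hy\bP1).
\]
\end{lemma}
\begin{proof}
We suppress real parameters. We first show $\bG_{k+2,n}=\game\bG_{k+1,n}$ for $k\in\{0,1\}$.

Given $\psi$, let the players produce a real $r$, and let I win iff $M_k(p\oplus r)\models\psi^*(p,\vec u)$. By (M3), I has a winning strategy iff $M_{k+1}(p)\models\psi(p,\vec u)$, since either player can force $r$ into a given cone. This proves one inclusion.

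Conversely, consider a game whose payoff is defined by $\psi$ over the models $M_k(p,r)$. In $M_{k+1}(p)$ consider the following statement: some condition in the collapse of the least Woodin cardinal forces that I has a strategy all of whose runs in the extension satisfy $\psi'$. If I has a winning strategy, apply (M2) to it. By (M1) and elementarity, the statement is true. If II has a winning strategy, apply (M2) to that strategy. Were the statement true, some $N[g]$ would contain both strategies, and their joint run would contradict (M1). This proves the other inclusion.

It remains to show
\[
\game(\max(2,\omega n)\hy\bP1)\subseteq\bG_{1,n}\subseteq\game({<}\omega(n+1)\hy\bP1).
\]
For $n\ge1$ the first inclusion is in \cite{martin}. For $n=0$, let the payoff be $B_0\setminus B_1$, and let $B_{i,\eta}$ be given by Lemma~\ref{lem:filt} with $m=1$. By boundedness and determinacy, I wins iff there is $\eta<\omega_1$ such that, for all $\eta'<\omega_1$, he wins the Borel game $B_{0,\eta}\setminus B_{1,\eta'}$. By Shoenfield absoluteness and $L_{\omega_1}[p]\prec L[p]$, this is a first order statement about $p$ in $L[p]$.

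For the second inclusion we follow Martin's argument. Write $\psi$ as $\exists v_1\forall v_2\cdots\forall v_{2j}\,\psi_0$ with $\psi_0$ bounded. Both players play codes of countable ordinals at each stage $\xi<\omega n$. At $2j$ further stages, I and II alternately supply codes of ordinals $\eta_1,\dots,\eta_{2j}$. All these reals are played simultaneously, digit by digit, and the player responsible for the first non-code loses. If there is none, let $\gamma_i$ be the supremum of the ordinals played at stages below $\omega i$, and let I win iff
\[
\exists v_1\in L_{\eta_1}[p]\ \forall v_2\in L_{\eta_2}[p]\cdots\forall v_{2j}\in L_{\eta_{2j}}[p]\ \ \psi_0(p,\vec\gamma,\vec v).
\]
The payoff is $(\omega n+j')\hy\Pi^1_1$ for some finite $j'$.

Suppose $L[p]\models\psi(p,\vec u)$ and II has a winning strategy. As in Lemma~\ref{lem:compare}, each ordinal of II is bounded in terms of the earlier ordinals of I, regardless of his later ones. So I can make the $\gamma_i$ increasing $p$-indiscernibles, and then $L_{\omega_1}[p]\models\psi(p,\vec\gamma)$. He can then choose each $\eta_{2i+1}$ large enough to contain witnesses for all earlier choices of the $v$'s below the bounds already fixed. This defeats the strategy. Symmetrically, I has no winning strategy if $\psi$ fails. By determinacy, I wins iff $L[p]\models\psi(p,\vec u)$.
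\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pwo}]
The application of Theorem~\ref{thm:step}(1) in the proof of Theorem~\ref{thm:five} also gives $\delta(\game^3(\alpha\hy\bP1))\ge\theta_n$.

Suppose a prewellordering in $\game^3(\alpha\hy\bP1)$ had length $\lambda\ge\theta_n$. By (D2), its rank function is a $\game^3((\alpha+1)\hy\bP1)$-coding of $\lambda$. Since $\lambda$ maps onto $\theta_n+1$, Lemma~\ref{lem:lower} gives
\[
\theta_n\hy\bP5\subseteq\game^4((\alpha+1)\hy\bP1).
\]
This contradicts Theorem~\ref{thm:five}, as $\alpha+1<\omega(n+1)$. So $\delta(\game^3(\alpha\hy\bP1))=\theta_n$ for every $\alpha\ge2$ in $[\omega n,\omega(n+1))$. By Lemma~\ref{lem:mice}, $\delta(\bG_{3,n})=\theta_n$.
\end{proof}

Theorem~\ref{thm:step} applies at every odd level at which (K) holds. To continue the computation one needs, in addition, the higher analogs of Theorem~\ref{thm:JK} and Lemma~\ref{lem:tame}. We have not established these; compare \cite{JL,zhu4}. Put $e_0(n)=n$ and $e_{i+1}(n)=\omega^{e_i(n)}$. Theorems~\ref{thm:three} and~\ref{thm:five} answer the following question positively for $k=0$ and $k=1$.

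\begin{question}
Assume AD, $\alpha\ge2$ and $\omega n\le\alpha<\omega(n+1)$. Is $\aleph_{e_{2k}(n+1)+1}$ the least $\beta$ with $\game^{2k+2}(\alpha\hy\bP1)\subseteq\beta\hy\bP{2k+3}$, for every $k$?
\end{question}

\end{document}
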